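# Peeling from initial data: An exact criterion and a cubic obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fall-off of the Weyl tensor at null infinity is determined by the initial data near spatial infinity. Schneider and Khera showed, for formal expansions and under an assumption on the metric at null infinity, that conditions under parity + time reversal ($\mathcal{PT}$) on two orders of the data make $\Psi_2$ and $\Psi_1$ peel.

We treat all five Weyl scalars, for exact vacuum solutions and with no assumption at null infinity. For data that are $\mathcal{PT}$-symmetric at leading order, we prove necessary and sufficient conditions for peeling that involve only three orders in $1/r$. Every mass aspect is compatible with full peeling at one null infinity. Full peeling at both requires the mass aspect to solve a cubic equation. Its linearization about Schwarzschild is given by the tail-of-tail coefficients $214/105,\ 26/21,\dots$, so that near Schwarzschild the only solutions are the boosted Schwarzschild mass aspects. A term of order $r^{-3}\log r$ in the data removes the obstruction.

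## I. Introduction

Gravitational radiation, mass and angular momentum are read off from the behaviour of the field far from its sources. In the framework of Bondi, Sachs and Penrose [1,2] the Weyl scalars *peel*:

$$
\Psi_k=\frac{\Psi_k^\circ}{r^{5-k}}+o\Big(\frac1{r^{5-k}}\Big)\ \text{ at }\mathscr I^+,\qquad
\Psi_k=\frac{\Psi_k^\circ}{r^{k+1}}+o\Big(\frac1{r^{k+1}}\Big)\ \text{ at }\mathscr I^- .\tag{1.1}
$$

In the Cauchy problem, (1.1) may or may not hold. The data of Christodoulou and Klainerman give weaker bounds for $\Psi_1$ and $\Psi_0$ [3], and there are good reasons to expect violations in scattering [4]. Data that agree with Schwarzschild beyond order $r^{-3}$ do peel [5]. Hintz and Vasy [6] and Kadar and Kehrberger [7] proved that expansions in powers and logarithms propagate to null infinity. The problem is then to decide exactly when the terms that violate (1.1) are absent.

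Friedrich's cylinder at spatial infinity [8] is well suited to this problem. It has been used to find formal peeling conditions for conformally flat and for time-symmetric data [9], and formal solutions that peel at only one null infinity [10]. The closest work to ours is that of Schneider and Khera [11], who allow an arbitrary mass aspect. They found that $\Psi_2$ peels if the leading order is $\mathcal{PT}$-symmetric, and that $\Psi_1$ peels if the free part of the next order is also antisymmetric. Their analysis is formal, assumes a fall-off of the metric at null infinity, and leaves $\Psi_0$ undecided.

More recently, the $r^{-4}$ terms of $\Psi_0$ at $\mathscr I^+$ and $\Psi_4$ at $\mathscr I^-$ were related to each other, assuming expansions at both null infinities [12,13]. A tower of matching relations was then obtained in linear theory and for certain logarithms at order $G^2$ [14]. The obstruction found below is of order $G^3$.

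We consider vacuum data $X_1+X_2+X_3+\dots$, where $X_n$ is the part of order $r^{-n}$ and $X_1$ is $\mathcal{PT}$-symmetric. We write $W$ for the linearized Weyl curvature, and abbreviate $\mathcal{PT}$-symmetric and antisymmetric to *even* and *odd*. All statements concern a neighborhood of spatial infinity $i^\circ$, and the data need not be small. We construct universal polynomial maps $\Upsilon_2$, $\Upsilon_3^\pm$ and $\mathcal O$ for which the following holds.

1. The development reaches $\mathscr I^\pm$. At $\mathscr I^+$ the scalars $\Psi_4,\Psi_3,\Psi_2$ peel.
2. $\Psi_1$ peels at $\mathscr I^+$ if and only if $W(X_2-\Upsilon_2(X_1))$ is odd. The same condition governs $\Psi_3$ at $\mathscr I^-$.
3. All five scalars peel at $\mathscr I^\pm$ if and only if, in addition, $W(X_3-\Upsilon_3^\pm(X_1,X_2))$ is even.
4. Data with mass aspect $\mu$ can peel at both null infinities if and only if $\mathcal O(\mu)=0$. The map $\mathcal O$ is cubic, and its linearization about Schwarzschild is nonzero in every mode $\ell\ge2$.

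In §II we study a spin-2 field with sources on the cylinder. In §III we solve Einstein's equations up to null infinity and prove the first three statements. In §IV we compare the two null infinities and prove the fourth. The appendices contain the weighted estimates and the facts we need about the constraints.

## II. Spin-2 field

As in [11], we cover the region $|t|<r$ of Minkowski space by $\lambda=t/r$, $R=(r^2-t^2)/r$ and a point $\omega\in S^2$. We put

$$
\rho=1/R,\qquad x=1-\lambda,\qquad w=1-\lambda^2,\qquad \Lambda=\ell(\ell+1).
$$

Then $1/r=\rho w$, the surfaces $\lambda=\pm1$ are $\mathscr I^\pm$, and $\rho=0$ is the cylinder. Define $\phi_k$ by

$$
\Psi_k=\frac1{r^3}\Big(\frac{1-\lambda}{1+\lambda}\Big)^{2-k}\phi_k .\tag{2.1}
$$

We say that $\Psi_k$ *peels* at $\mathscr I^\pm$ if $\phi_k$ extends continuously to $\lambda=\pm1$ for all small $\rho$. This gives the rates (1.1). We write $\phi_*=(\phi_1,\dots,\phi_4)$, and a subscript $\ell$ denotes projection onto harmonics of degree $\ell$.

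### A. The initial value problem

The spin-2 equations with sources are

$$
\big[(1-\lambda)\partial_\lambda+\rho\partial_\rho+k-2\big]\phi_k-\eth\phi_{k+1}=S_k,\qquad 0\le k\le3,\tag{2.2a}
$$

$$
\big[(1+\lambda)\partial_\lambda-\rho\partial_\rho+k-2\big]\phi_k-\eth'\phi_{k-1}=S'_k,\qquad 1\le k\le4 .\tag{2.2b}
$$

Here $\eth\eth'$ is the unit-sphere Laplacian on scalars, and $[\eth',\eth]$ is twice the spin weight. A *solution of order $n$* is a smooth field on $(-1,1)\times S^2$ that solves (2.2) with $\rho\partial_\rho$ replaced by $n$. We need $n=0,1,2$.

Let us recall the source-free solutions [11]. The operator $\eth'$ is injective on positive spin weights, and $\eth$ is injective on negative ones. Hence $\phi_2$ determines the other components. Eliminating $\phi_1$ gives

$$
\mathcal E_n\phi_{2,\ell}=0,\qquad \mathcal E_n=w\partial_\lambda^2+2(n-1)\lambda\partial_\lambda+\Lambda-n(n-1).\tag{2.3}
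$$

For $\ell\ge2$ the commutator shows that there is no further condition, so

$$
\phi_{2,\ell}=\mathcal A_\ell(\omega)\,p_{n\ell}+\mathcal B_\ell(\omega)\,q_{n\ell},\qquad
p_{n\ell}=w^n\partial_\lambda^nP_\ell,\quad q_{n\ell}=w^n\partial_\lambda^nQ_\ell ,\tag{2.4}
$$

where $P_\ell,Q_\ell$ are the Legendre functions. For $\ell\le1$ we have $\phi_0=\phi_4=0$, and (2.2) leaves only the solutions $p_{n\ell}$ with $n\le\ell$.

The nonzero Cauchy data of $p_{n\ell}$ and $q_{n\ell}$ at $\lambda=0$ are bounded above and below by powers of $\ell$. Smooth data therefore correspond to smooth $\mathcal A$ and $\mathcal B$. Each derivative of $p_{n\ell}$ is polynomially bounded in $\ell$, so solutions with $\mathcal B=0$ are smooth on the closed cylinder $[-1,1]\times S^2$.

The map $\mathcal{PT}$ sends $\phi_2(\lambda,\omega)$ to $\phi_2(-\lambda,-\omega)$. Thus the $\mathcal A$-part has parity $(-1)^n$ and the $\mathcal B$-part has parity $(-1)^{n+1}$.

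### B. An energy identity

Adding $(4-k)/4$ times (2.2a) to $k/4$ times (2.2b) gives a symmetric hyperbolic system, with operator

$$
\mathring{\mathcal L}=A\partial_\lambda-H(\rho\partial_\rho-2)-\mathcal T,\qquad H=\operatorname{diag}\big(\tfrac{k-2}2\big),\qquad A=1+\lambda H .\tag{2.5}
$$

The angular operator $\mathcal T$ is skew-adjoint for the inner product $\langle\phi,\phi\rangle=\sum_k\binom4k\int_{S^2}|\phi_k|^2$. We use weights in $\rho$ and $x$, in the spirit of [6,15]. Let $\chi=x^a\rho^{-b}e^{-\kappa\lambda}\phi$. Then

$$
\begin{aligned}
\partial_\lambda\langle\chi,A\chi\rangle-\rho\partial_\rho\langle\chi,H\chi\rangle
&+\big\langle\chi,[2(a/x+\kappa)A+(3-2b)H]\chi\big\rangle\\
&=2\operatorname{Re}\langle\chi,x^a\rho^{-b}e^{-\kappa\lambda}\mathring{\mathcal L}\phi\rangle .
\end{aligned}\tag{2.6}
$$

Take $0\le\lambda<1$ and $a\ge0$. For $k=0$ we have $A=x$ and $H=-1$, so the square bracket is at least $2a+2b-3$. For $k\ge1$ we have $A\ge1/2$, so the bracket is positive for large $\kappa$. It is therefore uniformly positive whenever

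$$
a\ge0,\qquad a+b>3/2 .\tag{2.7}
$$

### C. Asymptotics

Consider a solution of order $n$ whose sources are smooth up to $\lambda=1$. Apply (2.6) with $b=n$ and commute with rotations. This gives

$$
x^{1/2}\phi_0,\ \phi_*=O(x^{-a}),
$$

together with all angular derivatives. We improve these bounds by integrating (2.2). Let $G=\eth\phi_1+S_0$.

For $n=1$ take $a=3/4$. The $k=0$ equation is $\partial_\lambda(x\phi_0)=G$, and $G$ is integrable. Using (2.2b) for $\phi_1$, we find

$$
\phi_0=\frac{D^+}{x}+O(x^{-3/4}),\qquad \phi_1=-\tfrac12\eth'D^+\log x+O(1),\tag{2.8}
$$

where $D^+(\omega)$ is smooth.

Suppose that $D^+=0$. Then (2.2b) shows that $\phi_*$ is continuous up to $\lambda=1$. Moreover $-\phi_0$ is the mean of $G$ over $[\lambda,1]$, so $\phi_0$ is as regular as $\phi_*$. By (2.2b), $\phi_*$ has one more $\lambda$-derivative than $\phi$. Induction shows that $\phi$ is smooth up to $\lambda=1$.

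For $n=2$ take $a=0$. By (2.2b), $\phi_*$ differs from its limit by $O(x^{1/2})$. The $k=0$ equation is $x\partial_\lambda\phi_0=G$, so

$$
\phi_0=4\,\eth^2c^+\log x+\text{continuous}.\tag{2.9}
$$

This defines a smooth scalar $c^+(\omega)$ containing only $\ell\ge2$. If $c^+=0$, then $G$ vanishes at $\lambda=1$. In that case $G\in C^{j+1}$ implies $G/x\in C^j$, and so $\phi_0\in C^{j+1}$. The same induction gives smoothness.

We define $D^-$ and $c^-$ as $D^+$ and $c^+$ of the $\mathcal{PT}$-transformed solution. For source-free solutions, inserting $Q_\ell\sim-\frac12P_\ell\log x$ into (2.2b) gives

$$
\eth'^2D^+_\ell=-2\Lambda\mathcal B_\ell\quad(n=1),\qquad c^\pm=\mp\tfrac12\mathcal B\quad(n=2).\tag{2.10}
$$

Hence *for $n=1,2$, the singularity at either end is removed by subtracting a unique source-free solution with $\mathcal A=0$.* For $n=2$ it follows that

$$
\phi_{2,\ell}-c_\ell^\pm\,p_{2\ell}\log(1\mp\lambda)\quad\text{is smooth at }\lambda=\pm1 .\tag{2.11}
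$$

*Remarks.*

1. By (2.10), no source-free solution can change $c^++c^-$. This sum is the subject of §IV.
2. Every bound above uses finitely many derivatives of the data and sources. Thus $D^\pm$, $c^\pm$, and the smooth solutions obtained when they vanish, depend continuously on the data and sources in $C^\infty$.
3. Let $n=1,2$, $\ell\ge2$ and $d\ge\ell+n$. If $\mathcal E_n\Phi$ is a polynomial of degree at most $d$, then
$$
\Phi=(\text{polynomial of degree}\le d)+p_{n\ell}\big[c^+\log(1-\lambda)+c^-\log(1+\lambda)\big]\tag{2.12}
$$
for constants $c^\pm$. Indeed, $\mathcal E_n$ maps this space of dimension $d+3$ into the polynomials of degree at most $d$, and its kernel has dimension at most two. So the map is onto, and the space contains both homogeneous solutions.

## III. Asymptotic expansion for gravity

### A. The class of initial data

Let $y^i=r\omega^i$ be Cartesian coordinates. We consider smooth solutions of the vacuum constraints on $r>r_0$ of the form

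$$
(\gamma-\delta,K)=X_1+X_2+X_3+\big(O_\infty(r^{-3-\alpha}),O_\infty(r^{-4-\alpha})\big),\qquad 0<\alpha\le\tfrac12 .\tag{3.1}
$$

The two entries of $X_n$ are homogeneous of degrees $-n$ and $-n-1$. The symbol $O_\infty$ means that each derivative gains a power of $1/r$.

On a pair of tensors, $\mathcal{PT}$ acts by $(h(y),\pi(y))\mapsto(h(-y),-\pi(-y))$. We assume that $X_1$ is even, which is the Regge–Teitelboim condition [16].

Let $\mathcal C$ be the linearized constraint operator. The constraints imply

$$
\mathcal CX_1=0,\qquad \mathcal CX_2=\mathcal S_2(X_1),\qquad \mathcal CX_3=\mathcal S_3(X_1,X_2).\tag{3.2}
$$

Here $\mathcal S_n$ is a polynomial of weight $n$ when $X_j$ is given weight $j$.

For a solution $U=(h,\pi)$ of $\mathcal CU=0$, let $W(U)=\operatorname{Ric}'(h)+i\operatorname{curl}\pi$, where $\operatorname{Ric}'$ is the linearized Ricci tensor. If $U$ scales like $X_n$, then $W(U)$ is the initial value of a source-free spin-2 solution of order $n-1$. Appendix B proves three facts.

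* **(C1)** Eq. (3.2) has polynomial particular solutions $Y_2(X_1)$ and $Y_3(X_1,X_2)$ of weights two and three, with $Y_2$ even. Every solution of (3.2) is the expansion of exact data (3.1).
* **(C2)** If $U$ is even, scales like $X_n$ with $n=1,2$, and has $W(U)=0$, then $U=(\mathcal L_\xi\delta,\partial\partial T)$. The generators $\xi,T$ are homogeneous of degree $1-n$ and change sign under $y\to-y$.
* **(C3)** Consider a source-free solution containing only $\ell\ge2$, which is even of order $0$ or $1$, or odd of order $2$. Its initial value is $W(U)$ for a transverse traceless homogeneous $U$ of the same parity. This $U$ depends linearly and continuously on the solution.

### B. The conformal field equations

We use Friedrich's conformal Gaussian gauge. A congruence of conformal geodesics of the physical metric $\tilde g$ carries a one-form $\mathsf b$. It defines the Weyl connection

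$$
\hat\nabla_XY=\tilde\nabla_XY+\mathsf b(X)Y+\mathsf b(Y)X-\tilde g(X,Y)\mathsf b^\sharp .
$$

On the initial slice let $e_0$ be $r$ times the unit normal, and take

$$
e_i=r(\gamma^{-1/2})_{ij}\partial_j,\qquad \mathsf b(e_0)=0,\qquad \mathsf b(e_i)=-2\omega_i .
$$

The curves have tangent $e_0=\partial_\lambda$. Along them the frame is $\hat\nabla$-parallel, and $\rho,\omega$ keep their initial values, with $\rho=1/r$ at $\lambda=0$. Let $g=\Theta^2\tilde g$ be the metric, of signature $(-+++)$, in which the frame is orthonormal. Let $\phi^a{}_{bcd}=\Theta^{-1}C^a{}_{bcd}$.

We use three standard results [17]. First, $\Theta$ and $\mathsf d=\Theta\mathsf b$ are known explicitly. For our initial values,

$$
\Theta=\rho w,\qquad \mathsf d_0=-2\rho\lambda,\qquad \mathsf d_i=-2\rho\omega_i,\qquad \mathsf d_a=\Theta\mathsf f_a+e_a(\Theta),\tag{3.3}
$$

where $\mathsf f_a$ is a trace of the connection coefficients $\hat\Gamma$.

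Second, the frame, the connection and its Schouten tensor $\hat L$ obey transport equations. Suppressing constant coefficients, these are

$$
\partial_\lambda e=\hat\Gamma e,\qquad \partial_\lambda\hat\Gamma=\hat\Gamma\hat\Gamma+\hat L+\Theta\phi,\qquad \partial_\lambda\hat L=\hat\Gamma\hat L+\mathsf d_a\phi^a{}_{bcd}.\tag{3.4}
$$

Third, couple (3.4) to the symmetric hyperbolic part of the Bianchi identity $\nabla_a\phi^a{}_{bcd}=0$, formed as in (2.5). A solution of this system arising from vacuum data defines a vacuum development. It satisfies (3.3) and the whole Bianchi identity.

We take the tetrad $l=e_0+\omega^ie_i$, $\underline l=e_0-\omega^ie_i$, $m=m^i(\omega)e_i$, where $m^i$ is a dyad on the unit sphere. The components of the rescaled Weyl tensor are $\phi_k$. With $r=1/\Theta$, the physical Weyl scalars are given by (2.1).

For Minkowski data the coordinates are those of §II [8], and

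$$
l=(1+\lambda)\partial_\lambda-\rho\partial_\rho,\qquad \underline l=x\partial_\lambda+\rho\partial_\rho .
$$

The Minkowski values of $\hat\Gamma,\hat L$ are smooth and independent of $\rho$, and the Bianchi identity is (2.2) without sources.

Let $\upsilon$ be the deviation of $(e,\hat\Gamma,\hat L)$ from the Minkowski values, with $e$ expanded in $\partial_\lambda$, $\rho\partial_\rho$ and angular derivatives. Let $Z$ stand for $\rho\partial_\rho$ and the rotation generators. We now work on $\lambda\ge0$, where (3.3) has three consequences.

*The transport equations contain $\phi_0$ only through $x\phi_0$.* We have $\mathsf d^\sharp=\rho[(1+\lambda)\underline l-xl]$, and $\underline l$ annihilates the part of the Weyl tensor proportional to $\phi_0$. Hence

$$
\partial_\lambda\upsilon=\mathsf K\upsilon+\mathsf Q(\upsilon,\upsilon)+\rho\,\mathsf N(x\phi_0,\phi_*),\tag{3.5}
$$

where $\mathsf K,\mathsf N$ are real-linear, $\mathsf Q$ is bilinear, and all have smooth coefficients.

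*The perturbation of the frame is tangent to $\mathscr I^+$.* The last equation of (3.3) gives $\lambda\,\delta e_i^\lambda=\frac12w(\delta\mathsf f_i+\delta e_i^\rho)$. Adding $x\,\delta e_i^\lambda$ to both sides shows that $\delta e^\lambda_i$ is $x$ times a linear function of $\upsilon$. The exact Bianchi identity is therefore (2.2) with

$$
S,\ S'=\upsilon\cdot(x\partial_\lambda\phi,\ Z\phi,\ \phi),\tag{3.6}
$$

where the dot denotes a bilinear expression with smooth coefficients.

*The shear $\sigma'$ of $\underline l$ is $O(x)$.* In vacuum, $\hat L_{ab}+\hat\nabla_a\mathsf b_b+\mathsf b_a\mathsf b_b$ is proportional to $g_{ab}$. Contracting with $\bar m^a\bar m^b$ and using $\mathsf d(\bar m)=0$ gives

$$
(1+\lambda)\,g(\bar m,\nabla_{\bar m}\underline l)=x\,g(\bar m,\nabla_{\bar m}l)-w\hat L(\bar m,\bar m).\tag{3.7}
$$

This proves the claim as long as $\upsilon$ is bounded.

### C. Existence up to null infinity

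Let $\phi^{(0)}$ be the source-free solution of order zero with data $W(X_1)$. It is even, and hence smooth on the closed cylinder:

$$
\phi_2^{(0)}=\sum_\ell\mu_\ell(\omega)P_\ell(\lambda).\tag{3.8}
$$

We call the complex function $\mu=\sum_\ell\mu_\ell$ the *mass aspect*.

We work in the region $0\le\lambda<1$, $\rho\le\rho_0e^{-2\lambda}$. On a slice of constant $\lambda$, let $\|\cdot\|$ be the $L^2(d\rho\,d\omega/\rho)$ norm of a field and its first ten $Z$-derivatives. This norm controls products, and it bounds eight $Z$-derivatives pointwise.

Suppose that $\psi$ solves the linear equations (2.2), (3.6) with an additional source $F$. Suppose also that (2.7) holds, and that $\|\upsilon\|$ and $|x\partial_\lambda\upsilon|$ are small. Appendix A shows that

$$
x^{2a}\|\rho^{-b}(x^{1/2}\psi_0,\psi_*)\|^2\le C\|\rho^{-b}\psi\|^2_{\lambda=0}+C\int_0^\lambda x^{2a}\|\rho^{-b}F\|^2\,d\lambda,\tag{3.9}
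$$

$$
|x\partial_\lambda\psi_0|+|\partial_\lambda\psi_*|\le C\big(|Z\psi|+|\psi|+|F|\big).\tag{3.10}
$$

The second bound may be differentiated with $Z$. The constants do not depend on $\rho_0$.

We apply this to $\psi=\phi-\phi^{(0)}$ with $a=b=7/8$. Initially $\psi$ and $\upsilon$ are $O(\rho)$. Assume that

$$
\|\rho^{-b}\upsilon\|+\sup|x\partial_\lambda\upsilon|\le\epsilon\tag{3.11}
$$

on some interval of $\lambda$, for a small fixed $\epsilon$. The source $F$ is $\upsilon$ times a smooth function. So (3.9) gives

$$
\|\rho^{-b}(x^{1/2}\psi_0,\psi_*)\|\le Cx^{-7/8}.
$$

The last term of (3.5) then has weighted norm at most $C\rho_0^{1/8}x^{-7/8}$, which is integrable in $\lambda$. By Gronwall's inequality, the left side of (3.11) is at most $C\rho_0^{1/8}$. This improves (3.11) when $\rho_0$ is small.

The system is uniformly symmetric hyperbolic on compact subintervals of $[0,1)$, and the lateral boundary is an outflow boundary. Local existence and continuation [18] therefore give a smooth solution on the whole region.

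By (3.5), $\upsilon$ is $O(\rho)$ and extends continuously to $\lambda=1$, together with its $Z$-derivatives. By (3.4), $g$ extends as a $C^1$ metric. On $\lambda=1$ we have $\Theta=0$ and $\nabla\Theta=2\rho\underline l$. This surface is thus a piece of $\mathscr I^+$, and our tetrad is adapted to it.

Now consider the exact form of (2.2b) for $k\ge2$. In the GHP equations [19], $\phi_0$ enters only through the term $\sigma'\phi_0$ of the $k=2$ equation. By (3.7) and (3.10),

$$
\partial_\lambda\psi_k=O(\rho^{7/8}x^{-7/8}),\qquad k=2,3,4 .
$$

This is integrable. Hence *$\Psi_4,\Psi_3,\Psi_2$ peel at $\mathscr I^+$, and $\Psi_2^\circ\to\mu$ at $i^\circ$.* Applying $\mathcal{PT}$ to the data gives the corresponding statement at $\mathscr I^-$.

### D. The particular solution

On compact subintervals of $|\lambda|<1$, energy estimates hold for every weight $b$ and every number of derivatives. Subtracting successive terms gives there

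$$
\upsilon=\sum_{n=1}^3\rho^n\upsilon^{(n)}+O(\rho^{3+\alpha'}),\qquad \phi=\sum_{n=0}^2\rho^n\phi^{(n)}+O(\rho^{2+\alpha'}),\qquad \alpha'<\alpha .\tag{3.12}
$$

The coefficients are found recursively. Eq. (3.5) is a linear ordinary differential equation for $\upsilon^{(n)}$, with a source built from $\phi^{(n-1)}$ and $\upsilon^{(<n)}$. Then $\phi^{(n)}$ is a solution of order $n$, with sources built from $\upsilon^{(\le n)}$ and $\phi^{(<n)}$.

Thus $\upsilon^{(n)}$ and $\phi^{(n-1)}$ are polynomials of weight $n$ in the $X_j$. The construction commutes with rotations and with $\mathcal{PT}$. Changing $X_n$ by a solution $U$ of $\mathcal CU=0$ changes $\phi^{(n-1)}$ by the source-free solution with data $W(U)$.

The sources of $\phi^{(1)}$ are smooth on the closed cylinder, so §II C defines $D^\pm$. Take first $X_2=Y_2(X_1)$. By (2.10) and (C3), there is an even $U$ whose source-free solution has the same $D^+$. Define

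$$
\Upsilon_2(X_1)=Y_2(X_1)-U .
$$

The pair $(X_1,\Upsilon_2)$ has $D^+=0$. Since it is even, it also has $D^-=0$. For general $X_2$, the classification (2.4) now gives

$$
D^+=0\iff W(X_2-\Upsilon_2)\ \text{is odd}\iff D^-=0 .\tag{3.13}
$$

Suppose that (3.13) holds. Then $\phi^{(1)}$, $\upsilon^{(2)}$ and the sources of $\phi^{(2)}$ are smooth on the closed cylinder, and $c^\pm$ are defined. Take first $X_3=Y_3$. By (2.10) and (C3), there are odd $U^\pm$ whose source-free solutions have the same $c^+$ and the same $c^-$, respectively. With $\Upsilon_3^\pm=Y_3-U^\pm$ we obtain, for each sign separately,

$$
c^\pm=0\iff W(X_3-\Upsilon_3^\pm)\ \text{is even}.\tag{3.14}
$$

### E. Peeling for the exact solution

It remains to show that the remainder in (3.12) can neither create nor cancel a violation of peeling. We use the following transport estimate from Appendix A.

Let $\vartheta=1/x$ with $b=3/2$, or let $\vartheta=\log(2/x)$ or $\vartheta=1$ with $b>2$. Suppose that $\psi=O(\rho^b)$ initially, and that $F,\psi_*,x\psi_0$ are $O(\rho^b\vartheta)$, all with two $Z$-derivatives. Then

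$$
\psi_0,\ Z\psi_0=O(\rho^b\vartheta).\tag{3.15}
$$

If $\vartheta=1$ and $F,\psi_*,Z\psi_*,x\partial_\lambda\psi_*$ are continuous up to $\lambda=1$, then so is $\psi_0$. We decrease $\rho_0$ below whenever new exponents $a,b$ require it.

First let $\psi=\phi-\phi^{(0)}-\rho\phi^{(1)}$. Eq. (3.5) and the bounds of §III C give

$$
\|\rho^{-15/8}(\upsilon-\rho\upsilon^{(1)})\|\le C .
$$

The source $F$ consists of the terms (3.6) with $\upsilon-\rho\upsilon^{(1)}$ acting on $\phi^{(0)}$, and with $\upsilon$ acting on $\rho\phi^{(1)}$. Thus $\|\rho^{-3/2}F\|\le C/x$. Eq. (3.9) with $a=3/4$ and $b=3/2$ gives

$$
\|\rho^{-3/2}(x^{1/2}\psi_0,\psi_*)\|\le Cx^{-3/4}.\tag{3.16}
$$

By (3.15), $\psi_0$ and $Z\psi_0$ are $O(\rho^{3/2}/x)$. Integrating (3.10) gives $\psi_1=O(\rho^{3/2}\log(2/x))$. Combining this with (2.8), we find at fixed $R$

$$
\Psi_0=O(r^{-4}),\qquad \Psi_1=\frac{\log r}{8r^4}\big[\eth'D^++O(R^{-1/2})\big]+O(r^{-4}).\tag{3.17}
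$$

Since $\eth'$ is injective on spin weight two, $\Psi_1$ does not peel if $D^+\ne0$.

Now assume $D^+=0$, and let $\psi=\phi-\phi^{(0)}-\rho\phi^{(1)}-\rho^2\phi^{(2)}$. Eqs. (3.5) and (3.16) give

$$
\|\rho^{-5/2}(\upsilon-\rho\upsilon^{(1)}-\rho^2\upsilon^{(2)})\|\le C .
$$

Hence $\|\rho^{-5/2}F\|\le C\vartheta$ with $\vartheta=\log(2/x)$. If $c^+=0$, we may take $\vartheta=1$, and $F$ is continuous up to $\lambda=1$.

Use (3.9) with $a=0$ and $b=2+\alpha/2$. It gives $x^{1/2}\psi_0,\psi_*=O(\rho^b)$. By (3.10), $\partial_\lambda\psi_*$ and $\partial_\lambda Z\psi_*$ are $O(x^{-1/2})$. So $\psi_*$, $Z\psi_*$ and $x\partial_\lambda\psi_*$ are continuous, and $\Psi_1$ peels. Finally, (3.15) and (2.9) give

$$
\Psi_0=-\frac{\log r}{4r^5}\big[\eth^2c^++O(R^{-\alpha/2})\big]+O(r^{-5}).\tag{3.18}
$$

If $c^+\neq0$, then $\Psi_0$ does not peel. If $c^+=0$, then $\psi_0$ is continuous and $\Psi_0$ peels. The same arguments apply at $\mathscr I^-$, and we have proved the following.

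**Theorem 1.** *Let the vacuum data (3.1) have even $X_1$. Their development extends to $\mathscr I^\pm$ near $i^\circ$, and at $\mathscr I^+$:*

* *$\Psi_4,\Psi_3,\Psi_2$ peel;*
* *$\Psi_1$ peels if and only if $W(X_2-\Upsilon_2)$ is odd;*
* *all five scalars peel if and only if, in addition, $W(X_3-\Upsilon_3^+)$ is even.*

*The same holds at $\mathscr I^-$ with $\Psi_{4-k}$ in place of $\Psi_k$ and $\Upsilon_3^-$ in place of $\Upsilon_3^+$.*

*Remarks.*

1. The map $\Upsilon_2$ plays the role of the initial value of the particular solution in [11]. Theorem 1 also excludes violations by terms beyond all orders in $1/R$, which was left open there.
2. The argument of §III C needs only that $W(X_1)$ is even and that the data differ from $X_1$ at relative order $r^{-\beta}$ with $\beta>7/8$. The statement on $\Psi_4,\Psi_3,\Psi_2$ therefore allows the $r^{-2}\log r$ terms that occur in scattering.

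## IV. Antipodal mapping of the logarithms

The $\ell\le1$ part of the mass aspect is fixed by the ADM energy and momentum, since the corresponding magnetic charges vanish [20]. Thus

$$
\mu=-(E+3\vec P\cdot\omega)+\nu,\tag{4.1}
$$

where $\nu$ contains only $\ell\ge2$.

Conversely, every smooth function (4.1) is the mass aspect of an even $X_1[\mu]$ that depends real-linearly on $\mu$. For $\nu$ we use (C3). For $E$ and $\vec P$ we use $2E\delta/r$ and the Bowen–York extrinsic curvature [21]. Choosing $X_2=\Upsilon_2$ and $X_3=\Upsilon_3^+$, we see from (C1) and Theorem 1 that *every mass aspect occurs in a space-time that peels fully at $\mathscr I^+$.*

For the rest of this section we assume (3.13) and study $c^++c^-$.

### A. Changing the slice

Choose a new slice and new Cartesian coordinates. We obtain them from $t=\lambda/(\rho w)$ and $y=\omega/(\rho w)$, either by a Lorentz transformation or by a shift $(T,\xi)$ as in (C2). Near infinity the new slice lies in a compact subinterval of $|\lambda|<1$. By (3.12), its data again have the form (3.1), with even leading part. A shift of degree $1-n$ leaves $X_{<n}$ unchanged and changes $X_n$ by the corresponding pure gauge term.

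The new conformal geodesics and their frames obey ordinary differential equations. Take as unknowns $\lambda$, $\omega$, $\log(\rho/\rho')$, and the components in the old frame of the new frame and of $\mathsf b'-\mathsf b$. The equations are polynomial in these components, with coefficients $e,\hat\Gamma,\hat L$.

At $\rho'=0$ the solution is the Minkowskian one. It is the identity for a shift. For a Lorentz transformation it is a smooth diffeomorphism of the closed cylinder, with a smooth change of frame.

The coefficients of $\rho'$ and $\rho'^2$ solve linear differential equations. Their coefficients and sources are smooth on the closed cylinder, because $\upsilon^{(1)}$ and $\upsilon^{(2)}$ are. So the changes of coordinates, frame and conformal factor all have smooth Taylor coefficients through second order. Therefore

$$
\phi'^{(n)}=(\text{Lorentz transform of }\phi^{(n)})+\text{smooth terms},\qquad n\le2 .\tag{4.2}
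$$

Shifts thus preserve (3.13), $\mu$ and $c^\pm$. Lorentz transformations preserve (3.13) and each of the conditions $c^\pm=0$.

### B. The cubic obstruction

We now show that $c^++c^-$ depends only on $\mu$.

By (C2) and a shift of degree zero, we may assume $X_1=X_1[\mu]$. By (3.13), the even part of $X_2-\Upsilon_2$ has $W=0$. A shift of degree $-1$ removes it.

At fixed $X_1$, both (3.2) and $\phi^{(2)}$ are affine in $(X_2,X_3)$. Moreover $\mathcal{PT}$ exchanges $c^+$ and $c^-$. Averaging $(X_2,X_3)$ with its $\mathcal{PT}$ image therefore preserves $c^++c^-$, and it sets $X_2=\Upsilon_2$. Finally, the sum is independent of $X_3$ by (2.10).

We may thus evaluate the sum on $(X_1[\mu],\Upsilon_2,Y_3)$. The result is

$$
c^++c^-=\mathcal O(\mu),\tag{4.3}
$$

where $\mathcal O$ is a homogeneous cubic polynomial over the reals. It commutes with rotations. It is continuous in $C^\infty$ by Remark 2 of §II.

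Since $c^+$ can always be set to zero, *a mass aspect $\mu$ occurs for data (3.1) that peel at both null infinities if and only if $\mathcal O(\mu)=0$.* By §IV A, this condition is Lorentz invariant. Spherical symmetry gives $\mathcal O(-M)=0$ for constant $M$. Hence $\mathcal O$ vanishes on all boosted Schwarzschild mass aspects,

$$
\mu=-M(1-|\vec v|^2)^{3/2}(1-\vec v\cdot\omega)^{-3}.\tag{4.4}
$$

### C. Perturbations of Schwarzschild

Let us differentiate (4.3) along $\mu=-M+s\nu$ at $s=0$, and denote the derivative by a dot. At $s=0$, the terms $X_1[\mu]$ and $\Upsilon_2$ are those of isotropic Schwarzschild data. We arrange the same for $X_3$ by adding a fixed solution of $\mathcal CU=0$.

The coefficients in (3.12) are polynomial in $s$. Their derivatives solve the linearized Einstein equations on Schwarzschild to the order retained. By spherical symmetry the background tetrad is a principal one.

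Let $t,r$ now be Schwarzschild coordinates, and let $V=1-2M/r$. Take $\underline L=V^{-1}\partial_t-\partial_r$ as the ingoing leg of the physical tetrad. Chandrasekhar's transformation [22] states that, for any vacuum perturbation, the modes of $\Phi=(r^2\underline L)^2(r\dot\Psi_0)$ solve the Regge–Wheeler equation

$$
r^2\big(-V^{-1}\partial_t^2+\partial_rV\partial_r\big)\Phi=(\Lambda-6M/r)\Phi .\tag{4.5}
$$

It is convenient to use explicit coordinates on the cylinder, defined by

$$
r=\frac1{\rho w},\qquad t=r\lambda+2M\log\frac{1+\lambda}{1-\lambda}.\tag{4.6}
$$

With $J=1+4M\rho$ and $I=2M\rho(2M\rho/V-1)$, the rescaled metric is

$$
\begin{aligned}
r^{-2}\tilde g={}&\big[4\lambda^2(I+2M\rho J)-VJ^2\big]d\lambda^2+2\lambda(VJ-2J-2wI)\,d\lambda\frac{d\rho}\rho\\
&+w(J+wI)\frac{d\rho^2}{\rho^2}+d\omega^2 .
\end{aligned}\tag{4.7}
$$

It reduces to the Minkowskian expression at $\rho=0$, and its Taylor coefficients in $\rho$ are polynomials in $\lambda$. The argument of §IV A uses only the smoothness of these coefficients. It shows that passing from the conformal Gaussian gauge to (4.6) changes $\dot\phi_0^{(1)}$ and $\dot\phi_0^{(2)}$ by smooth terms.

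In these coordinates, with $\eta=(1+2M\rho x/V)/J$,

$$
\underline l=\frac{1-\lambda}{1+\lambda}\,r\underline L=x\eta\,\partial_\lambda+\frac{x+2\lambda\eta}{1+\lambda}\,\rho\partial_\rho .
$$

This is smooth, because $\eta=1$ at $\lambda=-1$. Put $\Omega=\rho x^2$. Then $r^2\underline L=\Omega^{-1}\underline l$ and $r\dot\Psi_0=\Omega^2\dot\phi_0$, so

$$
\Phi=\big(\underline l+\underline l(\log\Omega)\big)\big(\underline l+2\,\underline l(\log\Omega)\big)\dot\phi_0 .
$$

This operator has smooth coefficients, and it equals $(\underline l-1)(\underline l-2)$ at $\rho=0$. By (2.2a), $\Phi^{(0)}=\eth^2\dot\phi_2^{(0)}$. For $n=1,2$, the coefficient $\Phi^{(n)}$ equals $\eth^2\dot\phi_2^{(n)}$ up to smooth terms.

We remove the factor $\eth^2$ and consider a single harmonic. Then $\Phi^{(0)}$ is a multiple of $P_\ell$. At order $\rho^n$, Eq. (4.5) expresses $\mathcal E_n\Phi^{(n)}$ in terms of lower orders, with polynomial coefficients. By (2.12), the smooth function $\Phi^{(1)}$ is a polynomial. Then $\Phi^{(2)}$ has the form (2.12), and by (2.11) its logarithms have coefficients $\dot c^\pm$.

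The sum $\dot c^++\dot c^-$ can now be read off at $\lambda=\infty$. Replace $\log(1-\lambda)$ by $\log(\lambda-1)$ in (2.12) and in (4.6). This changes no derivative of the logarithm, so the equations still hold for $\lambda>1$. Re-expand in $z=t/r$:

$$
\Phi=G_0(z)+\frac MrG_1(z)+\frac{M^2}{r^2}G_2(z)+\dots
$$

At large $\lambda$, the logarithm in (4.6) is a power series in $1/\lambda$. So the $G_n$ are Laurent series at infinity, apart from the term $M^{-2}(\dot c^++\dot c^-)P_\ell''\log z$ in $G_2$.

For $n\le2$, Eq. (4.5) becomes

$$
\begin{aligned}
\big[\partial_z^2+\Lambda&-(z\partial_z+n)(z\partial_z+n+1)\big]G_n\\
&=-2\big[\partial_z^2+(z\partial_z+n)^2-4\big]G_{n-1}-4\partial_z^2G_{n-2},
\end{aligned}\tag{4.8}
$$

where $G_{-1}=G_{-2}=0$. Comparing highest powers shows that none exceeds $z^\ell$. The powers $z^{\ell-1},z^{\ell-3},\dots$ decouple, and we omit them. By linearity we may normalize

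$$
\begin{aligned}
G_0&=z^\ell+\ell(\ell-1)\,b_0z^{\ell-2}+\dots,\\
G_1&=a_1z^\ell+\ell(\ell-1)\,b_1z^{\ell-2}+\dots,\\
G_2&=a_2z^\ell+\ell(\ell-1)\,(\beta_\ell\log z+b_2)z^{\ell-2}+\dots
\end{aligned}
$$

The coefficients of $z^\ell$ in (4.8) give

$$
a_1=\frac{(\ell+1)^2-4}{\ell+1},\qquad a_2=\frac{(\ell+2)^2-4}{2\ell+3}\,a_1 .
$$

Those of $z^{\ell-2}$ give $b_0=-1/(4\ell-2)$ and

$$
2\ell b_1=\frac{(\ell-1)^2-4}{2\ell-1}-2-a_1,\qquad (2\ell+1)\beta_\ell=a_2+2a_1+2(\ell^2-4)b_1+4 .
$$

Solving these, we obtain

$$
\dot{\mathcal O}=M^2\sum_{\ell\ge2}\beta_\ell\,\nu_\ell,\qquad \beta_\ell=\frac{2(15\Lambda^2+13\Lambda+24)}{(2\ell+1)\,\Lambda\,(4\Lambda-3)} .\tag{4.9}
$$

The numbers $\beta_2=214/105$, $\beta_3=26/21,\dots$ are known from the tail-of-tail logarithms of radiative multipole moments [23]. They also give the leading shift of the renormalized angular momentum in black hole perturbation theory [24]. Here they appear as an obstruction to peeling.

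### D. Peeling at both null infinities

If the ADM four-momentum is timelike, we can pass to its rest frame, where $\mu=-M+\nu$. Since $\mathcal O$ is cubic, we have exactly

$$
\mathcal O(-M+\nu)=M^2\sum_\ell\beta_\ell\nu_\ell+M\mathcal O^{(2)}(\nu)+\mathcal O^{(3)}(\nu),\tag{4.10}
$$

with $\mathcal O^{(j)}$ homogeneous of degree $j$. For fixed $\nu\ne0$ this is a nonzero polynomial of degree two in $M$. It has at most two roots.

By continuity there is an integer $p$ such that $\|\mathcal O^{(j)}(\nu)\|_{H^1}\le C\|\nu\|_{H^p}^j$. We also have $\beta_\ell>15/(4\ell+2)$ and $\|\nu\|_{H^p}^2\le\|\nu\|_{L^2}\|\nu\|_{H^{2p}}$. If (4.10) vanishes, it follows that

$$
M^2\|\nu\|_{L^2}\le C\|\nu\|_{L^2}\big(|M|\,\|\nu\|_{H^{2p}}+\|\nu\|_{H^{2p}}^2\big).
$$

Hence either $\nu=0$ or $|M|\le C'\|\nu\|_{H^{2p}}$. We summarize.

**Theorem 2.** *Let the data (3.1) have even $X_1$ and mass aspect $\mu$. If $\Psi_1$ peels at $\mathscr I^+$, then the logarithms of $\Psi_0$ at $\mathscr I^+$ and $\Psi_4$ at $\mathscr I^-$ obey $c^++c^-=\mathcal O(\mu)$. There exist such data with full peeling at both null infinities if and only if $\mathcal O(\mu)=0$.*

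*For $\mu=-M+\nu$ with $\nu\ne0$, this equation holds for at most two values of $M$. It holds for none with $|M|>C'\|\nu\|_{H^{2p}}$, where $C'$ and $p$ are universal.*

*Remarks.*

1. Take data whose leading order is of Bowen–York type, so that $\nu=0$ in (4.1). By rotational covariance and homogeneity, the $\ell=2$ part of $\mathcal O$ is $C_0E[(\vec P\cdot\omega)^2-|\vec P|^2/3]$ for some constant $C_0$. The mass aspect (4.4) has $\nu=-6M[(\vec v\cdot\omega)^2-|\vec v|^2/3]+O(|\vec v|^3)$ and $\mathcal O=0$. So $C_0=6\beta_2$, and
$$
\mathcal O_{\ell=2}=\frac{428}{35}\,E\Big[(\vec P\cdot\omega)^2-\frac13|\vec P|^2\Big].\tag{4.11}
$$
If $E\neq0$ and $\vec P\ne0$, no choice of the higher terms in (3.1) gives peeling at both null infinities.
2. Compère and Robert [12] found that peeling at both null infinities, together with the absence of incoming radiation, forces (4.4). Theorem 2 places no condition on the radiation. It uses the form (3.1) of the Cauchy data instead.

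### E. Logarithmic initial data

The obstruction can be absorbed by one logarithm in the data. Let $\hat c$ be smooth and contain only $\ell\ge2$. The componentwise Laplacian $\Delta X_1[\hat c]$ solves the linearized constraints. Its spin-2 field is the second $t$-derivative of that of $X_1[\hat c]$. This is a smooth solution $\hat\chi$ of order two, with $\hat\chi_{2,\ell}=\hat c_\ell\,p_{2\ell}$.

Add $-\log r\,\Delta X_1[\hat c]$ to (3.1). The resulting violation of the linearized constraints is homogeneous of degree $-5$, and we cancel it using (B2). Then $\phi$ acquires a flat source-free term $\rho^2(\hat\chi\log\rho+\chi)$. Here $\chi$ is a solution of order two with smooth sources. Replacing $n$ by $\rho\partial_\rho$ in (2.3) gives

$$
\mathcal E_2\chi_{2,\ell}=-(2\lambda\partial_\lambda-3)\hat\chi_{2,\ell}.
$$

Insert (2.12) and compare the coefficients of $\lambda^{\ell+2}$ at infinity. Up to a common factor they are $-(2\ell+1)(c^+_\ell+c^-_\ell)$ and $-(2\ell+1)\hat c_\ell$. The matching law (4.3) therefore becomes

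$$
c^++c^-=\mathcal O(\mu)+\hat c .\tag{4.12}
$$

Choose $\hat c=-\mathcal O(\mu)$, and adjust the odd part of $X_3$ so that $c^+=0$. Then $c^-=0$ too. Appendix B supplies exact data with this expansion.

In the last step of §III E we also subtract $\rho^2\hat\chi\log\rho$. This term is smooth in $\lambda$ and adds only $O(\rho^3\log\rho)$ to $F$, so the estimates are unchanged. Hence *if a term of order $r^{-3}\log r$ is allowed in the data, every smooth mass aspect occurs in a vacuum space-time that peels fully at both null infinities.*

## V. Discussion

We have shown that, for data with Regge–Teitelboim parity and an expansion in $1/r$, peeling near spatial infinity is decided by three orders of the data. The alternating parity rule found in [11] extends to $\Psi_0$ and to exact solutions, once the nonlinear terms $\Upsilon_2$ and $\Upsilon_3^\pm$ are subtracted. It is then also necessary.

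The third order behaves differently from the first two. In linear theory, data of this form peel at both null infinities or at neither [11]. In general relativity this remains true for $\Psi_1$ and its counterpart $\Psi_3$, but it fails for $\Psi_0$ and $\Psi_4$. By (4.12), when $\mathcal O(\mu)\ne0$ a logarithm must appear at $\mathscr I^+$, at $\mathscr I^-$, or in the data. A nonlinear extension of the matching relations of [14] has to include this term at order $G^3$.

Some questions remain. We have constructed $\Upsilon_2$, $\Upsilon_3^\pm$ and $\mathcal O$ by solving finitely many linear problems, but have evaluated $\mathcal O$ in closed form only in (4.9) and (4.11). We do not know whether it has zeros far from the family (4.4). Our examples are defined on an asymptotic end, and we have not extended them to complete slices. Finally, the criteria for $\Psi_1$ and $\Psi_0$ do not cover scattering data with logarithms at order $r^{-2}$.

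## Appendix A: Weighted estimates

### 1. Energy estimate

Form the combination (2.5) of the exact equations. Its principal coefficients are Hermitian. By (3.6) it is

$$
\mathring{\mathcal L}\psi+\upsilon\cdot(x\partial_\lambda\psi,Z\psi,\psi)=F .
$$

The coefficient of $\partial_\lambda$ is $\tilde A=A+xO(\upsilon)$. Since $A\ge x$, it is comparable to $A$. The matrix $xA^{-1}$ is smooth up to $\lambda=1$, so $x\tilde A^{-1}$ is a smooth function of $\lambda,\omega$ and small $\upsilon$.

We can therefore express $x\partial_\lambda\psi$ in terms of $Z\psi$, $\psi$ and $F$, with bounded coefficients. Substituting this into (2.2b) proves (3.10).

Now apply up to ten operators $Z$. They commute with $\mathring{\mathcal L}$. In each remaining commutator, at most nine of them act on $(x\partial_\lambda\psi,Z\psi,\psi)$. Eliminate $x\partial_\lambda\psi$ as above. The Sobolev product inequality then bounds the commutators, in weighted $L^2$, by

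$$
C\|\upsilon\|\big(\|\rho^{-b}\psi\|+\|\rho^{-b}F\|\big).
$$

Repeat the calculation (2.6) with the exact coefficients. The square bracket changes by $O(|\upsilon|+|Z\upsilon|+|x\partial_\lambda\upsilon|)$, since the factor $x$ in $\tilde A-A$ cancels the $a/x$. This change and the commutators are absorbed by the positive bracket.

The flux through $\log\rho+2\lambda=\log\rho_0$ is given by the matrix $2+(2\lambda-1)H+O(\upsilon)$, which is positive. Integrating, and applying the Cauchy–Schwarz inequality to the source, gives (3.9).

The weighted norms are finite for $\lambda<1$, because the speed of propagation in $\log\rho$ is bounded on compact subintervals. So there is no boundary term at $\rho=0$.

### 2. Transport estimate

In the exact $k=0$ equation, $\psi_0$ is differentiated only along $\underline l$:

$$
\underline l(\psi_0)-2\psi_0+O(\rho)\psi_0=G .
$$

Here $G$ is linear in $F,\psi_*,Z\psi_*,x\partial_\lambda\psi_*$, with continuous bounded coefficients. By (3.10) and the hypotheses, $G=O(\rho^b\vartheta)$.

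Along an integral curve of $\underline l$, the functions $\log\rho$ and $-\log x$ increase at rate $1+O(\rho)$. The integral of $\rho$ along the curve is thus bounded, and $\rho x$ varies by a bounded factor. Followed backwards, the curve stays in our region and reaches $\lambda=0$ at a value $\rho_1$ comparable to $\rho x$. Hence

$$
|\psi_0|\le C\rho^2\Big(\rho_1^{b-2}+\int_{\rho_1}^\rho s^{b-2}\,\vartheta(x(s))\,\frac{ds}s\Big).\tag{A1}
$$

For $\vartheta=1/x$ and $b=3/2$, we use that $x(s)$ is comparable to $\rho x/s$. For $b>2$, we use $\vartheta(x(s))\le\vartheta(x)$. In each case (A1) is $O(\rho^b\vartheta)$.

Commuting with $Z$ produces terms $O(\rho)(\psi_0,Z\psi_0,x\partial_\lambda\psi_0)$, and the last is eliminated using the equation. So $(\psi_0,Z\psi_0)$ solves a system of the same form. This proves (3.15).

Finally let $\vartheta=1$ and $b>2$, with $G$ continuous up to $\lambda=1$. As $x\to0$, the integral curves converge on bounded parameter intervals to those on $\mathscr I^+$. This holds because $\underline l$ is continuous, tangent to $x=0$, and Lipschitz in $\log\rho$ and $\omega$. By (A1), the contribution from the rest of the curve is uniformly small. Thus $\psi_0$ has a continuous limit.

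## Appendix B: The constraint equations

Write $\bar h=h-\delta\operatorname{tr}h$, and likewise for $\bar\pi$. Then $\mathcal C(h,\pi)=(\partial_i\partial_j\bar h_{ij},\ \partial_i\bar\pi_{ij})$. The ansatz

$$
\bar h_{ij}=u\delta_{ij},\qquad \bar\pi_{ij}=\partial_i\xi_j+\partial_j\xi_i-\delta_{ij}\,\partial\cdot\xi\tag{B1}
$$

gives $\mathcal C=(\Delta u,\Delta\xi)$. On smooth homogeneous functions of degree $-n$, the Laplacian is invertible except on the spherical harmonics of degree $n-1$.

### 1. Proof of (C1)

The Cartesian components of $\mathcal S_2$ are invariant under $y\to-y$, so they contain no harmonics of degree one. Inverting the Laplacian in (B1) gives an even $Y_2$.

For a source $(F,G_j)$ of degree $-5$, differentiation shows that

$$
\bar h_{ij}=\tfrac12y_iy_jF,\qquad \bar\pi_{ij}=-y_iG_j-y_jG_i-\tfrac12y_iy_j\,\partial\cdot G\tag{B2}
$$

is a solution. This defines $Y_3$.

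A solution of (3.2), with or without the logarithmic term of §IV E, violates the full constraints by $O_\infty(r^{-6}\log r)$. We correct it by (B1), with $u,\xi=O(r^{-7/2})$ in weighted $C^{2,1/2}$ norms on $r\ge r_0$.

In these spaces $\Delta$ has a bounded right inverse. To construct it, extend the source to $\mathbb R^3$, take its Newtonian potential, and subtract the multipoles with $\ell\le2$. By scaling, the bound is independent of $r_0$.

The remaining terms of the constraints have Lipschitz constant $O(1/r_0)$ on bounded sets. For large $r_0$ the contraction principle gives a solution. Interior Schauder estimates on dyadic annuli give the $O_\infty$ bounds, with $\alpha=1/2$.

### 2. Proof of (C2)

If $W=0$, the linearized Riemann tensor of $h$ and the curl of $\pi$ vanish. Since $\mathbb R^3\setminus\{0\}$ is simply connected, $h=\mathcal L_\xi\delta$ and $\pi=\partial\partial T$. As $U$ is even, we can take $\xi$ and $T$ to change sign under $y\to-y$.

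By homogeneity, $(y\cdot\partial+n-1)\xi$ is a Killing field and $(y\cdot\partial+n-1)T$ is an affine function. By parity both are linear in $y$. Subtracting $1/n$ times these from $\xi$ and $T$ makes the generators homogeneous and leaves $U$ unchanged.

### 3. Proof of (C3)

The real and imaginary parts of the given initial value are transverse traceless tensors of degree $-n-2$, with $n=1,2,3$. Let $B$ be one of them. It suffices to find a transverse traceless $h_B$ of degree $-n$ and of the same parity with $-\Delta h_B=B$. Then $\operatorname{Ric}'(2h_B)=B$ and $\operatorname{curl}(\operatorname{curl}h_B)=B$.

For $n=2,3$, the parity of $B$ excludes harmonics of degree $n-1$. So the Laplacian can be inverted componentwise, and $h_B$ is traceless. Its divergence is harmonic of degree $-n-1$. It has the wrong parity for such a function, and hence vanishes.

For $n=1$, note that $B_{ij}=\partial_k(B_{ki}y_j)$, and that the flux of $B_{ki}y_j$ through a sphere is independent of the radius. So $B_{ij}$ has zero mean, and the Laplacian can again be inverted.

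The divergence of the result is harmonic of degree $-2$, and so equals $C_{jk}y_k/r^3$ for a constant matrix $C$. Since only $\ell\ge2$ is present, $C$ is symmetric and traceless. Adding the harmonic tensor $C_{jk}/r$ removes the divergence.
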